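# A direct proof that the Scott and apartness topologies coincide, with a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Jong proved constructively that the Scott topology of a continuous dcpo equals its Bridges–Vîţă apartness topology, provided that the order or the way-below relation is ¬¬-stable on a basis. We prove this from the definitions by one cycle of three inclusions, using no results on apartness spaces. The proof needs only a weaker hypothesis, which we show to be necessary as well as sufficient.

## 1. The theorem and what is new

We work in intuitionistic set theory with power sets, without excluded middle or choice.

### Definitions

A subset of a poset is *directed* if it is inhabited and any two of its elements have an upper bound in it. A *dcpo* is a poset $(D,\sqsubseteq)$ in which every directed set $S$ has a supremum $\bigsqcup S$. Write $a\ll x$ if every directed $S$ with $x\sqsubseteq\bigsqcup S$ has an element above $a$. Directly from this definition,

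$$a\ll b\ \Rightarrow\ a\sqsubseteq b,\qquad\qquad a\sqsubseteq b\ll c\sqsubseteq d\ \Rightarrow\ a\ll d.$$

A subset $B\subseteq D$ is a *basis* if, for every $x\in D$, the set $B_x=\{b\in B\mid b\ll x\}$ is directed with supremum $x$. The *continuous* dcpos are those with a basis. Put ${\Uparrow}a=\{x\in D\mid a\ll x\}$.

A set $V$ is *(Scott) open* if it is an upper set and meets every directed set whose supremum it contains. The interior $A^\circ$ is the union of the open subsets of $A$.

Points $x,y$ are *intrinsically apart*, written $x\mathrel\# y$, if some open set contains one of them and not the other. In particular, $x\mathrel\# x$ is false. For $A\subseteq D$ put

$$\neg A=\{x\mid x\notin A\},\qquad {\sim}A=\{x\mid x\mathrel\# y\text{ for all }y\in A\},\qquad -A=({\sim}A)^\circ .$$

The sets $-A$ are the *apartness complements*. Their unions form the *apartness topology* of Bridges and Vîţă [3].

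### The known result

**Theorem 1** (de Jong [1, Theorem 4.8]). *Let $D$ be a continuous dcpo with a basis $B$ that satisfies one of the following:*

- *(i) $\neg\neg(a\ll b)$ implies $a\ll b$, for all $a,b\in B$;*
- *(ii) $\neg\neg(a\sqsubseteq b)$ implies $a\sqsubseteq b$, for all $a,b\in B$;*
- *(iii) $\ll$ is decidable on $B$;*
- *(iv) $\sqsubseteq$ is decidable on $B$.*

*Then the sets $U={\Uparrow}a$, for $a\in B$, form a base of the Scott topology and satisfy $U=(\neg\neg U)^\circ$. Moreover, the Scott topology and the apartness topology coincide.*

This is the first main result of [1] and of its journal version [2]. I know of no proof other than de Jong's. Comparisons and numbering below refer to [1]. The statement there ends with a paraphrase in terms of "nearly open" sets, which needs a small correction (Section 5).

### What is new

1. **A simpler proof of Theorem 1** (Section 2). It quotes no results and obtains both conclusions at once. Section 3 says what has been removed from de Jong's proof and what has been kept.
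2. **An exact criterion** (Section 4). The two topologies coincide if and only if $\neg\neg(a\sqsubseteq b)$ and $b\ll x$ together imply $a\ll x$. This condition mentions no basis. For algebraic and for bounded complete domains, it yields a converse of Theorem 1.

Section 6 derives de Jong's second main result, on sharp elements, from the same two elementary facts.

## 2. Proof of Theorem 1

**The base.** Since $B_x$ is directed with supremum $x$, the definition of an open set gives:

$$\text{if $V$ is open and $x\in V$, then some $b\in B_x$ lies in $V$.}\tag{1}$$

We also have:

$$\text{${\Uparrow}a$ is open for every $a\in D$.}\tag{2}$$

Indeed, ${\Uparrow}a$ is an upper set. Suppose $a\ll\bigsqcup S$ with $S$ directed. The set $\bigcup_{s\in S}B_s$ is a directed union of directed sets, so it is directed. It has the same upper bounds as $S$, and hence the same supremum. Therefore $a\sqsubseteq b\ll s$ for some $s\in S$ and $b\in B_s$, so $s\in{\Uparrow}a$.

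In (1) we have $x\in{\Uparrow}b\subseteq V$. So the sets ${\Uparrow}b$, for $b\in B$, form a base of the Scott topology.

**The cycle.** Let $a,b\in B$. Under any of (i)–(iv), $\neg\neg(a\ll b)$ gives $a\sqsubseteq b$, because $\ll$ implies $\sqsubseteq$ and decidable statements are ¬¬-stable. Hence

$$\neg\neg(a\ll b)\ \text{ and }\ b\ll x\quad\Longrightarrow\quad a\ll x\qquad(a,b\in B,\ x\in D).\tag{$*$}$$

Fix $a\in B$ and put $U={\Uparrow}a$. We claim that

$$U\ \subseteq\ -\neg U\ \subseteq\ (\neg\neg U)^\circ\ \subseteq\ U.\tag{3}$$

The open set $U$ separates each of its points from each point of $\neg U$, and no point is apart from itself. So $U\subseteq{\sim}\neg U\subseteq\neg\neg U$, and taking interiors gives the first two inclusions. If $x\in(\neg\neg U)^\circ$, then (1) gives $b\in B_x$ with $\neg\neg(a\ll b)$, and $(*)$ gives $x\in U$.

Thus each set $U$ in our base equals $(\neg\neg U)^\circ$ and is an apartness complement. Conversely, every apartness complement is Scott open, being an interior. So the two topologies coincide. ∎

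## 3. Comparison with the known proof

De Jong's argument has two stages.

The first stage concerns arbitrary spaces with an apartness. It introduces the reverse Kolmogorov property (Definition 4.2) and quotes two propositions from [3] (Lemmas 4.3 and 4.5). One of these is the identity $(\neg A)^\circ=({\sim}A)^\circ$ for all subsets $A$. It then gives a criterion for passing from a ¬¬-stable base to equality of the topologies (Lemma 4.7).

The second stage checks this criterion for the Scott topology, separately under (i) and under (ii). Openness of the basic sets is deduced from the interpolation property, which is quoted (Example 2.8 and Proposition 2.17).

The proof in Section 2 dispenses with the first stage. By definition, the apartness complement $-\neg U$ lies between $U$ and $(\neg\neg U)^\circ$. One inclusion therefore proves both conclusions, and neither the general identity nor a transfer criterion is needed. The two cases merge into $(*)$, and openness is proved directly.

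Two ingredients are not new. The proof of (2) is the standard directed-union argument behind interpolation; see [4]. The use of a basis element in the last inclusion of (3) is de Jong's. His proof was already short, and the gain comes from removing what surrounds these two steps.

Both remaining steps establish something that the theorem forces. Openness of the basic sets is part of its statement, and we now show that $(*)$ is equivalent to its conclusion.

## 4. The converse

Applying (1) to the open set ${\Uparrow}b$ gives interpolation: if $b\ll x$, then $b\ll c\ll x$ for some $c\in B$.

**Theorem 2.** *For a continuous dcpo $D$ with any basis $B$, the following are equivalent.*

- *(a) The Scott topology and the apartness topology coincide.*
- *(b) For all $a,b,x\in D$, if $\neg\neg(a\sqsubseteq b)$ and $b\ll x$, then $a\ll x$.*
- *(c) $B$ satisfies $(*)$.*

*When they hold, ${\Uparrow}a=-\neg{\Uparrow}a=(\neg\neg{\Uparrow}a)^\circ$ for every $a\in D$, whether or not $a\in B$.*

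*Proof.* Condition (b) implies (c) because $\ll$ implies $\sqsubseteq$. Section 2 used (i)–(iv) only to obtain $(*)$, so it proves that (c) implies (a). Under (b), the proof of (3) applies to every $a\in D$, which gives the last assertion.

It remains to derive (b) from (a). Suppose that $\neg\neg(a\sqsubseteq b)$ and $b\ll x$.

We first show that every apartness complement $-A$ containing $a$ contains ${\Uparrow}b$. Let $y\in A$. Then $y\notin -A$, and $-A$ is an upper set, so $\neg(a\sqsubseteq y)$. If $b\ll y$, it would follow that $\neg(a\sqsubseteq b)$, a contradiction. So $y\notin{\Uparrow}b$. The open set ${\Uparrow}b$ thus separates each of its points from each point of $A$, and hence ${\Uparrow}b\subseteq -A$.

By (a), every Scott open set containing $a$ therefore contains ${\Uparrow}b$. Take $c$ with $b\ll c\ll x$. For each $d\in B_a$, the open set ${\Uparrow}d$ contains $a$, so it contains $c$. Hence $a=\bigsqcup B_a\sqsubseteq c\ll x$. ∎

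In particular, $(*)$ holds for one basis if and only if it holds for all bases.

A dcpo is *algebraic* if it has a basis of *compact* elements, that is, elements $b$ with $b\ll b$. It is *bounded complete* if every subset with an upper bound has a supremum.

**Corollary 3.** *Let $D$ be a continuous dcpo that is algebraic or bounded complete. Its Scott and apartness topologies coincide if and only if some basis satisfies (ii).*

*Proof.* One direction is Theorem 1. For the other, assume (b).

If $D$ is algebraic, take $x=b$ in (b). This shows that a basis of compact elements satisfies (ii).

Now let $D$ be bounded complete, with basis $B$. Let $b\in B$ be such that ${\Uparrow}b$ is inhabited. The lower bounds of ${\Uparrow}b$ then have a supremum $b^*$, which is the greatest lower bound of ${\Uparrow}b$. Clearly $b\sqsubseteq b^*$. Moreover, $b\ll x$ implies $b^*\ll x$: take $c$ with $b\ll c\ll x$ and note that $b^*\sqsubseteq c$.

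Let $C$ be the set of these elements $b^*$. Each $b\in B_x$ lies below $b^*\in C_x$. Each element of $C_x$ lies below an element of $B_x$, by the definition of $\ll$. So $C_x$ is directed with supremum $x$, and $C$ is a basis.

Finally, suppose $\neg\neg(a\sqsubseteq b^*)$. For every $x\in{\Uparrow}b$ we have $b^*\ll x$, so $a\ll x$ by (b). Thus $a$ is a lower bound of ${\Uparrow}b$, and $a\sqsubseteq b^*$. Hence $C$ satisfies (ii). ∎

**Corollary 4.** *The two topologies coincide on all continuous dcpos if and only if excluded middle holds.*

*Proof.* Excluded middle gives (b). Conversely, let $\Omega$ be the set of truth values, and order $D=\mathcal P(\Omega)$ by inclusion. The finitely enumerable subsets form a basis of compact elements. Apply (b) with $a=\{p\}$ and $b=x=\{\top\}$. It shows that $\neg\neg(p=\top)$ implies $p=\top$, for every $p\in\Omega$. This is double negation elimination, which is equivalent to excluded middle. ∎

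## 5. The phrase "nearly open"

In [1], the coincidence of the topologies is paraphrased as "a subset of $D$ is Scott open if and only if it is nearly open". If *nearly open* means a union of apartness complements, this is what Section 2 proves. However, Definition 4.4 of [1] uses the term for a single apartness complement. On that reading, the paraphrase has no constructive proof. This is so even for the one-point dcpo, which satisfies (i)–(iv).

**Proposition 5.** *Let $D$ be an inhabited dcpo. Every Scott open subset of $D$ has the form $-A$ if and only if excluded middle holds.*

*Proof.* Under excluded middle, every open $U$ satisfies $U\subseteq-\neg U\subseteq\neg\neg U=U$.

Conversely, let $P$ be a proposition with $\neg\neg P$. The set $U=\{x\in D\mid P\}$ is open, because directed sets are inhabited. Suppose $U=-A$. Any $y\in A$ would lie outside $U$, giving $\neg P$. So $A$ is empty and $U=D$. Since $D$ is inhabited, $P$ holds. ∎

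## 6. Sharp elements

Facts (1) and (2) also suffice for de Jong's second main result. An element $z$ is *sharp* if, whenever $a\ll b$, either $a\ll z$ or $\neg(b\sqsubseteq z)$. Write $x\triangleright y$ if some open set contains $x$ but not $y$. Thus $x\mathrel\# y$ means that $x\triangleright y$ or $y\triangleright x$.

**Theorem 6** (de Jong [1, Theorem 5.15]). *Let $z$ be a sharp element of a continuous dcpo $D$, and let $x,y\in D$.*

- *(a) If $\neg(x\triangleright z)$, then $x\sqsubseteq z$. In particular, two sharp elements that are not apart are equal.*
- *(b) If $x\mathrel\# y$, then $x\mathrel\# z$ or $y\mathrel\# z$.*

*Proof.* Fix a basis $B$. Both parts follow from one dichotomy:

$$\text{if $V$ is open and $x\in V$, then $z\in V$ or $x\triangleright z$.}\tag{4}$$

To prove it, apply (1) twice to get $a\ll b\ll x$ with $a\in V$, and use sharpness. If $a\ll z$, then $z\in V$. If $\neg(b\sqsubseteq z)$, then the open set ${\Uparrow}b$ contains $x$ but not $z$.

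For (a), apply (4) to $V={\Uparrow}a$ for each $a\in B_x$. This gives $a\ll z$, so $x=\bigsqcup B_x\sqsubseteq z$. The second sentence follows by antisymmetry.

For (b), we may assume by symmetry that some open $V$ contains $x$ but not $y$. By (4), either $z\in V$, in which case $z\triangleright y$, or $x\triangleright z$. ∎
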